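# A short proof of $H^s$ well-posedness for the inhomogeneous biharmonic nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang proved that $i\partial_tu+\Delta^2u+\mu\Delta u+K(x)f(u)=0$, with $K\in L^\infty+L^\beta$, is locally well posed in $H^s(\mathbb R^N)$ for $0<s\le2$ in the whole subcritical range. We give a short proof whose only dispersive input is the classical $L^2$ Strichartz estimate. The main observation is that Duhamel's formula on one time step of length about $2^{-4j}$ recovers the part of the solution at frequency $2^j$. The proof needs no derivative of $f$, and it gives continuous dependence in every Besov–Strichartz norm.

## 1. Introduction

Consider the Cauchy problem
$$
i\partial_tu+\Delta^2u+\mu\Delta u+K(x)f(u)=0,\qquad u(0)=\varphi,\qquad x\in\mathbb R^N. \tag{1}
$$
For $1\le p\le\infty$ put
$$
d(p)=N\Big(\frac12-\frac1p\Big).
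$$
The function $d$ is increasing, and $d(p')=-d(p)$. A pair $(q,r)$ is *admissible* if $2\le q,r\le\infty$, $4/q=d(r)$ and $(q,r)\ne(2,\infty)$.

**Theorem.** *Let $N\ge1$, $\mu\in\{0,-1\}$, and*
$$
0<s\le2,\qquad \beta>\max\{2,N/4\},\qquad \alpha>0,\qquad (N-2s)\alpha<8-2N/\beta. \tag{2}
$$
*Let $K\in L^\infty(\mathbb R^N)+L^\beta(\mathbb R^N)$ be complex valued, and let $f:\mathbb C\to\mathbb C$ satisfy*
$$
f(0)=0,\qquad |f(z_1)-f(z_2)|\le C(1+|z_1|+|z_2|)^\alpha|z_1-z_2|. \tag{3}
$$

1. *For each $\varphi\in H^s$, problem (1) has a unique maximal solution*
$$
u\in C([0,T_{\max});H^s)\cap\bigcap_{(q,r)\ \mathrm{admissible}}L^q_{\rm loc}([0,T_{\max});B^s_{r,2}),\qquad T_{\max}=T_{\max}(\varphi)\in(0,\infty].
$$
2. *If $T_{\max}<\infty$, then $\|u(t)\|_{H^s}\to\infty$ as $t\uparrow T_{\max}$.*
3. *If $\varphi_n\to\varphi$ in $H^s$ and $0<A<T_{\max}(\varphi)$, then $T_{\max}(\varphi_n)>A$ for large $n$. The corresponding solutions $u_n$ converge to $u$ in $C([0,A];H^s)$, and in $L^q([0,A];B^s_{r,2})$ for every admissible pair.*

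This contains the main theorem of Liu and Zhang [11, Theorem 1.5]. They assume that $f\in C^1$, $f(0)=0$, and
$$
|f'(z_1)-f'(z_2)|\lesssim(|z_1|^{\alpha-1}+|z_2|^{\alpha-1})|z_1-z_2|.
$$
Summing this along $z,z/2,z/4,\dots$ gives $|f'(z)|\le|f'(0)|+C|z|^\alpha$, and hence (3). The subscript "loc" is implicit in their statement, as the pair $(\infty,2)$ and the blow-up alternative show.

### Previous results

For $K=\lambda|x|^{-b}$ and $f(u)=|u|^\alpha u$, Guzmán and Pastor [7] treated $s=2$ and $N\ge3$ under the additional restriction $\alpha>2(1-b)/N$. Liu and Zhang [11] obtained the full range (2) for rough $K$.

An, Ryu and Kim [3] and An, Jo and Kim [2] later enlarged the range of $s$ and $b$ for the particular coefficient $\lambda|x|^{-b}$. For the second-order equation, Inada [8] recently treated general coefficients, with a hypothesis on their derivative of order $s$. These results do not cover an arbitrary $K\in L^\infty+L^\beta$. To my knowledge, the proof in [11] is the only previous one in that generality.

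That proof rests on a bilinear Strichartz estimate in vector-valued Besov spaces in time, obtained by space-time Fourier analysis and real interpolation. Ten nonlinear lemmas follow, with exponents chosen case by case according to $N$, $s$ and $\alpha$. Continuous dependence uses the Hölder continuity of $f'$ and an additional argument when $\alpha<1$.

### What is new

The contribution is the proof, which has three parts.

* The bilinear estimate and all Besov spaces in time are replaced by Lemma 1, which follows from Duhamel's formula and Young's inequality.
* The ten nonlinear lemmas are replaced by Lemma 2, which follows from the Hölder and Sobolev inequalities. The same formulas for the exponents work for all parameters.
* A single contraction in an $L^2$-level norm gives the solution together with a bound on each dyadic piece. Regularity and continuous dependence are read off from these bounds.

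The statement also improves in two ways. The function $f$ need not be differentiable, and continuous dependence holds in all the spaces $L^qB^s_{r,2}$, including the admissible endpoints.

Several underlying ideas are classical. Trading space derivatives for time derivatives goes back to Kato [9] and Tsutsumi [16]. Fractional versions were developed by Pecher [13], Nakamura and Wada [12], and Pineau and Taylor [14], among others. Contraction in a weak metric is also taken from [9]. The bounds on the dyadic pieces are frequency envelopes in the sense of Tao [15]; see [1] for their use in proving continuity of flow maps.

## 2. Notation and standard tools

Let $U(t)=e^{it(\Delta^2+\mu\Delta)}$. Its symbol is $e^{it\omega(\xi)}$, where $\omega(\xi)=|\xi|^4-\mu|\xi|^2\ge0$. Put
$$
\mathcal DG(t)=i\int_{-\infty}^tU(t-\tau)G(\tau)\,d\tau .
$$
The operator $\mathcal D$ commutes with time translations. Time norms are taken over $\mathbb R$ unless an interval is shown.

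Let $1=\sum_{j\ge0}P_j$ be a smooth Littlewood–Paley decomposition in $x$. For $j\ge1$ the symbol of $P_j$ is $\psi(2^{-j}\xi)$, with $\psi$ supported in $\{1/2\le|\xi|\le2\}$. We use the norm
$$
\|g\|_{B^s_{r,2}}=\Big(\sum_{j\ge0}4^{js}\|P_jg\|_{r}^2\Big)^{1/2},
$$
so that $B^s_{2,2}=H^s$ with equivalent norms.

We quote two classical facts.

**Strichartz estimates.** For admissible pairs $(q,r)$ and $(\tilde q,\tilde r)$,
$$
\|U(\cdot)\varphi\|_{L^qL^r}\lesssim\|\varphi\|_2,\qquad \|\mathcal DG\|_{L^qL^r}\lesssim\|G\|_{L^{\tilde q'}L^{\tilde r'}}, \tag{4}
$$
and both functions belong to $C_b(\mathbb R;L^2)$. This is the Keel–Tao theorem [10, Theorem 1.2] applied to the bound $\|U(t)\|_{L^1\to L^\infty}\lesssim|t|^{-N/4}$ of Ben-Artzi, Koch and Saut [4].

**Sobolev embedding** [5, Theorems 6.4.4 and 6.5.1].
$$
B^s_{r,2}\hookrightarrow L^\rho\qquad\text{if }\ 2\le r\le\rho<\infty\ \text{ and }\ d(\rho)-d(r)\le s. \tag{5}
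$$

**The working norms.** By (2),
$$
d\big((\alpha+2)\beta'\big)=\frac{N\alpha/2+N/\beta}{\alpha+2}<\frac{4+\alpha s}{\alpha+2}\le2. \tag{6}
$$
So there are admissible pairs $(q_0,r_0)$ with $r_0\ge(\alpha+2)\beta'$. Fix any one of them. For an interval $J$ set
$$
\begin{aligned}
\|u\|_{S(J)}&=\max\{\|u\|_{L^\infty(J;L^2)},\ \|u\|_{L^{q_0}(J;L^{r_0})}\},\\
\|u\|_{Y(J)}&=\max\{\|u\|_{L^\infty(J;B^s_{2,2})},\ \|u\|_{L^{q_0}(J;B^s_{r_0,2})}\}.
\end{aligned}
$$
We omit $J$ when $J=\mathbb R$, and we write $S$ for the Banach space $C_b(\mathbb R;L^2)\cap L^{q_0}L^{r_0}$.

By Hölder's inequality, these two norms control the $L^qL^r$ and $L^qB^s_{r,2}$ norms, respectively, for every admissible pair with $r\le r_0$. Taking $d(r)=(d(\rho)-s)_+$ in (5) therefore gives
$$
\|u\|_{L^q(J;L^\rho)}\lesssim\|u\|_{Y(J)}\quad\text{if }\ 2\le\rho<\infty,\quad d(\rho)\le d(r_0)+s,\quad \frac4q=(d(\rho)-s)_+ . \tag{7}
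$$
Since $s>0$, we have $\|u\|_{S(J)}\lesssim\|u\|_{Y(J)}$. Since $q_0\ge2$, Minkowski's inequality gives
$$
\|u\|_Y\le\Big(\sum_{j\ge0}4^{js}\|P_ju\|_S^2\Big)^{1/2}. \tag{8}
$$

Finally, for $j\ge0$ define
$$
h_j=16^{-j-1},\qquad \delta_ju(t)=u(t+h_j)-u(t),\qquad [u]_j=\|P_ju\|_S+\|\delta_ju\|_S .
$$
Each $[\,\cdot\,]_j$ is a continuous seminorm on $S$.

Constants may depend on $K$, $f$, $r_0$ and the parameters of the theorem, but never on $j$ or on a time interval. Constants written $C_M$ may also depend on $M$.

## 3. One time step controls one frequency

Write
$$
\gamma(m,p)=4-\frac4m+d(p).
$$

**Lemma 1.** *Let $(q,r)$ be admissible, $1\le m\le q$ and $1\le p\le r$. Let $w=\mathcal DG$, where $G$ is as in (4) and also belongs to $L^mL^p$. Then, for $j\ge1$,*
$$
\|P_jw\|_{L^qL^r}\lesssim\|\delta_jw\|_{L^qL^r}+2^{-j\gamma(m,p)}\|G\|_{L^mL^p}.
$$

*Proof.* Put $h=h_j$. Duhamel's formula between the times $t$ and $t+h$ reads
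$$
(U(h)-1)w(t)=\delta_jw(t)-i\int_0^hU(h-\tau)G(t+\tau)\,d\tau. \tag{9}
$$
We invert $U(h)-1$ at frequency $2^j$. If $\xi=2^j\eta$ and $1/2\le|\eta|\le2$, then
$$
h\omega(\xi)=\tfrac1{16}\big(|\eta|^4-\mu4^{-j}|\eta|^2\big)\in\big[\tfrac1{256},\tfrac{17}{16}\big]\subset(0,2\pi).
$$
For $0\le\tau\le h$, let $Q_\tau$ be the Fourier multiplier with symbol
$$
\frac{\psi(2^{-j}\xi)\,e^{i\tau\omega(\xi)}}{e^{ih\omega(\xi)}-1}.
$$
As functions of $\eta$, these symbols are supported in a fixed annulus, and each of their derivatives is bounded uniformly in $j$ and $\tau$. Thus $Q_\tau$ has a kernel $2^{jN}\Gamma_{j,\tau}(2^jx)$, with $\Gamma_{j,\tau}$ uniformly bounded in $L^1\cap L^\infty$. By Young's inequality,
$$
\|Q_\tau\|_{L^r\to L^r}\lesssim1,\qquad \|Q_\tau\|_{L^p\to L^r}\lesssim2^{j(d(r)-d(p))}.
$$
Apply $Q_0$ to (9). Since $Q_0(U(h)-1)=P_j$ and $Q_0U(h-\tau)=Q_{h-\tau}$, we obtain
$$
\|P_jw(t)\|_r\lesssim\|\delta_jw(t)\|_r+2^{j(d(r)-d(p))}\int_0^h\|G(t+\tau)\|_p\,d\tau .
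$$
By Young's inequality in time, the $L^q_t$ norm of the integral is at most $h^{1+1/q-1/m}\|G\|_{L^mL^p}$. The lemma follows because $h\approx2^{-4j}$ and $4/q=d(r)$. ∎

## 4. The nonlinear term

Let $F(u)=Kf(u)$. For $I=[0,T]$ with $0<T\le1$, define
$$
\mathcal Nu=\mathcal D[\mathbf 1_IF(u)].
$$
This function is defined for all times. On $I$ it is the usual Duhamel term.

**Proposition.** *There is $\theta>0$, independent of $M$ and $T$, with the following properties. If $\|u\|_{Y(I)},\|v\|_{Y(I)}\le M$, then $\mathcal Nu,\mathcal Nv\in S$ and*
$$
\|\mathcal Nu-\mathcal Nv\|_S\le C_MT^\theta\|u-v\|_{S(I)}. \tag{10}
$$
*If $\|u\|_Y\le M$, then for all $j\ge0$,*
$$
[\mathcal Nu]_j\le C_MT^\theta\big(\|\delta_ju\|_S+2^{-j(s+\theta)}\big). \tag{11}
$$

### Reduction to one term

Let $\pi$ be the nearest-point projection of $\mathbb C$ onto the closed unit disc. The function $f\circ\pi$ is globally Lipschitz. The function $f-f\circ\pi$ vanishes on the disc, so it satisfies (3) without the term $1$.

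Splitting $K$ as well, we write $F$ as a sum of four terms $V(x)g(u)$, where
$$
V\in L^{\tilde\beta},\qquad g(0)=0,\qquad |g(z_1)-g(z_2)|\lesssim(|z_1|+|z_2|)^{\tilde\alpha}|z_1-z_2|,
$$
and $(\tilde\alpha,\tilde\beta)\in\{0,\alpha\}\times\{\beta,\infty\}$.

The estimates (10) and (11) can be summed over these terms, and they remain true when $\theta$ is decreased. So it suffices to treat one term. **In the rest of this section, $F$ is one such term and $(\alpha,\beta)$ denotes its exponents.** By (2), each of the four terms satisfies
$$
\alpha\ge0,\qquad 2<\beta\le\infty,\qquad \kappa:=4-\alpha\Big(\frac N2-s\Big)-\frac N\beta>0,\qquad r_*:=(\alpha+2)\beta'\le r_0 .
$$
Put $d_*=d(r_*)$ and $q_*=4/d_*$. As in (6), $0\le d_*<2$, so $(q_*,r_*)$ is admissible.

**Lemma 2.** *Let $(q,r)$ be admissible with $r\le r_0$. There are $\theta>0$, $p\in[r_*',r]$ and $m\in[1,q]$ with*
$$
\gamma(m,p)\ge s+\theta
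$$
*such that, for every interval $J$ with $|J|\le1$ and all $u,v$ with $\|u\|_{Y(J)},\|v\|_{Y(J)}\le M$,*
$$
\|F(u)-F(v)\|_{L^{q_*'}(J;L^{r_*'})}\le C_M|J|^\theta\|u-v\|_{S(J)}, \tag{12}
$$
$$
\|F(u)\|_{L^m(J;L^p)}\le C_M|J|^\theta. \tag{13}
$$

*Proof.* Whenever $1/p=1/\beta+(\alpha+1)/\rho$, Hölder's inequality gives
$$
\|F(u)-F(v)\|_p\lesssim(\|u\|_\rho+\|v\|_\rho)^\alpha\|u-v\|_\rho . \tag{14}
$$
In terms of $d$, the relation between $p$ and $\rho$ is
$$
(\alpha+1)(d(\rho)-s)=d(p)+4-s-\kappa. \tag{15}
$$

*Proof of (12).* The pair $(p,\rho)=(r_*',r_*)$ satisfies this relation, so $2d_*+\alpha(d_*-s)=4-\kappa$. Use (14) with this pair. Place $u-v$ in $L^{q_*}L^{r_*}$, and estimate the other factor by (7) with $\rho=r_*$. Hölder's inequality in time then gives (12), with $|J|$ raised to the power
$$
\tfrac14\big(4-2d_*-\alpha(d_*-s)_+\big)=\tfrac14\min\{4-2d_*,\ \kappa\}>0 .
$$

*Proof of (13).* Since $\beta>2$, we have $d(\beta)>0$. Define $p$ and $E$ by
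$$
d(p)=\min\{s-d_*,\ d(r),\ \tfrac12d(\beta)\},\qquad E=4-s+d(p).
$$
Each of the three numbers in the minimum is at least $-d_*$. Hence $p$ is well defined, $r_*'\le p\le r$, and $p<\beta$. Each of the three numbers also exceeds $d(r)+s-4$, because $d_*<2$, $d(r)\le2$ and $s\le2$. Together with $d(p)\le s$, this gives
$$
\frac4q=d(r)<E\le4 .
$$

Since $p<\beta$, the relation $1/p=1/\beta+(\alpha+1)/\rho$ defines a finite $\rho>0$. Subtracting (15) for $(r_*',r_*)$ from (15) for $(p,\rho)$, we find
$$
(\alpha+1)(d(\rho)-d_*)=d(p)+d_*\in[0,s].
$$
Thus $\rho\ge r_*\ge2$ and $d(\rho)\le d(r_0)+s$, so (7) applies. By (7), (15), and (14) with $v=0$,
$$
\|F(u)\|_{L^n(J;L^p)}\le C_M,\qquad \frac4n=(\alpha+1)(d(\rho)-s)_+=(E-\kappa)_+<E .
$$
Choose $m$ with
$$
\max\{4/q,\ 4/n\}<4/m<E.
$$
Then $1<m<\min\{q,n\}$ and $\gamma(m,p)=s+E-4/m>s$. Hölder's inequality in time gives (13), with $|J|$ raised to the power $1/m-1/n>0$.

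Take $\theta$ to be the smallest of $E-4/m$ and the two powers of $|J|$ obtained above. ∎

### Proof of the Proposition

We use Lemma 2 for the two pairs $(\infty,2)$ and $(q_0,r_0)$, with the smaller of the two values of $\theta$. The inclusion $\mathcal Nu\in S$ and the estimate (10) follow from (4) and (12). We prove (11) in three steps.

*Short intervals.* Let $(m,p)$ be the exponents given by Lemma 2 for $(q,r)=(\infty,2)$. Then $2\le p'\le r_*$, so there is an admissible pair $(\tilde q,p')$. It satisfies $1/\tilde q'-1/m=\gamma(m,p)/4$. For $|J|\le1$, it follows from (4), Hölder's inequality and (13) that
$$
\|\mathcal D[\mathbf 1_JF(u)]\|_S\lesssim\|F(u)\|_{L^{\tilde q'}(J;L^p)}\le C_M|J|^{\theta}|J|^{(s+\theta)/4}. \tag{16}
$$

*Time increments.* Put $\tilde u=u(\cdot+h_j)$ and $\tilde I=I-h_j$, so that $\|\tilde u\|_Y\le M$. Since $F$ does not depend explicitly on time,
$$
\delta_j\mathcal Nu=\mathcal D\Big[\mathbf 1_{I\cap\tilde I}\big(F(\tilde u)-F(u)\big)+\mathbf 1_{\tilde I\setminus I}F(\tilde u)-\mathbf 1_{I\setminus\tilde I}F(u)\Big].
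$$
Estimate the first term by (4) and (12). The sets $\tilde I\setminus I$ and $I\setminus\tilde I$ are intervals of length $\min\{T,h_j\}$, so (16) applies to the other two terms. We obtain
$$
\|\delta_j\mathcal Nu\|_S\le C_MT^\theta\big(\|\delta_ju\|_S+2^{-j(s+\theta)}\big). \tag{17}
$$

*Dyadic pieces.* Let $j\ge1$. For each of the pairs $(\infty,2)$ and $(q_0,r_0)$, apply Lemma 1 to $G=\mathbf 1_IF(u)$, with the exponents $(m,p)$ that Lemma 2 provides for that pair. By (13),
$$
\|P_j\mathcal Nu\|_S\lesssim\|\delta_j\mathcal Nu\|_S+C_MT^\theta2^{-j(s+\theta)} .
$$
For $j=0$, (16) gives $\|P_0\mathcal Nu\|_S\le C_MT^\theta$. Together with (17), these bounds prove (11). ∎

## 5. Proof of the Theorem

We return to the full nonlinearity $F(u)=Kf(u)$ and the original exponents $\alpha,\beta$.

For now, a *solution* on a compact interval $J$ means a function $u\in C(J;H^s)$ with $\|u\|_{Y(J)}<\infty$ that satisfies the equation in the sense of distributions. By (12) with $v=0$, and since $L^{r_*'}\subset H^{-2}$ for each of the four terms, we have $F(u)\in L^1(J;H^{-2})$. Hence, as usual (see [6]), problem (1) on $I=[0,T]$ is equivalent to
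$$
u=U(\cdot)\varphi+\mathcal Nu\quad\text{on }I.
$$
Solutions can be translated in time and concatenated.

### Step 1. Uniqueness

Let $u,v$ be solutions on $[0,A]$ with the same initial value, and let $M$ bound their $Y([0,A])$ norms. If $T\le\min\{1,A\}$ is small in terms of $M$, then (10) gives
$$
\|u-v\|_{S(I)}\le\tfrac12\|u-v\|_{S(I)}<\infty.
$$
So $u=v$ on $I$. Finitely many repetitions give $u=v$ on $[0,A]$.

### Step 2. Existence

Let $\|\varphi\|_{H^s}\le R$. With $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\theta$ from the Proposition, define
$$
a_j(\varphi)=\big\|\min\{1,16^{-j}\langle\xi\rangle^4\}\,\hat\varphi\big\|_2,\qquad c_j(\varphi)=a_j(\varphi)+2^{-j(s+\theta)}.
$$
Since $0<s<4$, summing two geometric series gives
$$
\sum_{j\ge0}4^{js}\min\{1,16^{-j}\langle\xi\rangle^4\}^2\lesssim\langle\xi\rangle^{2s}.
$$
Therefore
$$
\sum_j4^{js}a_j(\varphi)^2\lesssim\|\varphi\|_{H^s}^2,\qquad \sum_j4^{js}c_j(\varphi)^2\lesssim1+R^2. \tag{18}
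$$
We have $\delta_jU(\cdot)\varphi=U(\cdot)(U(h_j)-1)\varphi$ and $|e^{ih_j\omega}-1|\le\min\{2,h_j\omega\}$. By (4) and Plancherel's theorem, there is a constant $C_0\ge1$ such that
$$
[U(\cdot)\varphi]_j\le C\big(\|P_j\varphi\|_2+\|(U(h_j)-1)\varphi\|_2\big)\le C_0a_j(\varphi). \tag{19}
$$

Consider the nonempty closed subset of $S$ given by
$$
\mathcal B_\varphi=\{u\in S:\ [u]_j\le2C_0c_j(\varphi)\ \text{ for all }j\ge0\}.
$$
By (8) and (18), every $u\in\mathcal B_\varphi$ satisfies $\|u\|_Y\le M$, for some $M=M(R)$. Moreover, by (18) and almost orthogonality, $\sum_jP_ju$ converges in $H^s$ uniformly in time. So $u\in C(\mathbb R;H^s)$.

Choose $T=T(R)\le1$ so that $C_MT^\theta\le1/3$ in (10) and (11), and put $\Phi u=U(\cdot)\varphi+\mathcal Nu$. For $u\in\mathcal B_\varphi$, (11) and (19) give
$$
[\Phi u]_j\le C_0c_j(\varphi)+\tfrac13(2C_0+1)c_j(\varphi)\le2C_0c_j(\varphi).
$$
Thus $\Phi$ maps $\mathcal B_\varphi$ into itself. By (10) it is a contraction for the norm of $S$. Its fixed point, restricted to $[0,T]$, is a solution of (1).

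### Step 3. Continuous dependence on $[0,T]$

Let $\varphi_n\to\varphi$ in $H^s$, with all norms at most $R$. Let $u_n\in\mathcal B_{\varphi_n}$ and $u\in\mathcal B_\varphi$ be the fixed points from Step 2. By (4) and (10),
$$
\|u_n-u\|_S\lesssim\|\varphi_n-\varphi\|_2 .
$$
The definition of the sets $\mathcal B_{\varphi_n}$ and $\mathcal B_\varphi$ also gives
$$
\|P_j(u_n-u)\|_S\lesssim c_j(\varphi_n)+c_j(\varphi)\le a_j(\varphi_n-\varphi)+2c_j(\varphi).
$$
Use the first bound for $j\le k$ and the second for $j>k$. By (8) and (18),
$$
\|u_n-u\|_Y\lesssim2^{ks}\|\varphi_n-\varphi\|_2+\|\varphi_n-\varphi\|_{H^s}+\Big(\sum_{j>k}4^{js}c_j(\varphi)^2\Big)^{1/2}.
$$
Letting $n\to\infty$ and then $k\to\infty$ shows that $\|u_n-u\|_Y\to0$.

### Step 4. The maximal solution and all admissible pairs

First take $r_0=(\alpha+2)\beta'$. This choice gives the largest class of solutions, since a solution for a larger $r_0$ is also a solution for this one. Steps 1 and 2 give a unique maximal solution $u$ in this class, on an interval $[0,T_{\max})$.

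Suppose that $T_{\max}<\infty$ and that $\|u(t_k)\|_{H^s}\le R$ along some sequence $t_k\uparrow T_{\max}$. Step 2 extends $u$ up to time $t_k+T(R)$, which exceeds $T_{\max}$ for large $k$. This contradiction proves assertion 2.

Now let $(q_0,r_0)$ be any admissible pair with $r_0\ge(\alpha+2)\beta'$, and let $0<A<T_{\max}$. Put
$$
R=1+\sup_{0\le t\le A}\|u(t)\|_{H^s}.
$$
Divide $[0,A]$ into finitely many intervals $[t_k,t_{k+1}]$, each no longer than the time $T(R)$ that Step 2 provides for this pair. By uniqueness in the largest class, the solution that Step 2 constructs from $u(t_k)$ coincides with $u$ on $[t_k,t_{k+1}]$. Hence $u\in L^{q_0}([0,A];B^s_{r_0,2})$.

Next let $\varphi_n\to\varphi$ in $H^s$. Suppose that $u_n$ exists up to time $t_k$ for large $n$ and that $u_n(t_k)\to u(t_k)$ in $H^s$, as is the case for $t_0=0$. Then $\|u_n(t_k)\|_{H^s}\le R$ for large $n$. By Steps 2 and 3, $u_n$ exists on $[t_k,t_{k+1}]$ and converges to $u$ in $Y([t_k,t_{k+1}])$. In particular, $u_n(t_{k+1})\to u(t_{k+1})$ in $H^s$. By induction, $T_{\max}(\varphi_n)>A$ for large $n$, and $u_n\to u$ in $Y([0,A])$.

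The norm of $Y([0,A])$ controls every admissible pair with $r\le r_0$, and $(q_0,r_0)$ was an arbitrary admissible pair with $r_0\ge(\alpha+2)\beta'$. This proves assertions 1 and 3. ∎

## References

[1] T. Alazard, N. Burq, M. Ifrim, D. Tataru, C. Zuily, *Nonlinear interpolation and the flow map for quasilinear equations*, arXiv:2410.06909.

[2] J. An, Y. Jo, J. Kim, *Continuous dependence of the Cauchy problem for the inhomogeneous biharmonic NLS equation in Sobolev spaces*, arXiv:2305.17900.

[3] J. An, P. Ryu, J. Kim, *Local well-posedness for the inhomogeneous biharmonic nonlinear Schrödinger equation in Sobolev spaces*, arXiv:2206.06690.

[4] M. Ben-Artzi, H. Koch, J.-C. Saut, *Dispersion estimates for fourth order Schrödinger equations*, C. R. Acad. Sci. Paris Sér. I Math. 330 (2000), 87–92.

[5] J. Bergh, J. Löfström, *Interpolation Spaces. An Introduction*, Springer, 1976.

[6] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

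[7] C. M. Guzmán, A. Pastor, *On the inhomogeneous biharmonic nonlinear Schrödinger equation: local, global and stability results*, Nonlinear Anal. Real World Appl. 56 (2020), 103174.

[8] K. Inada, *Local well-posedness for generalized inhomogeneous nonlinear Schrödinger equations*, arXiv:2611.27619.

[9] T. Kato, *On nonlinear Schrödinger equations*, Ann. Inst. H. Poincaré Phys. Théor. 46 (1987), 113–129.

[10] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[11] X. Liu, T. Zhang, *Bilinear Strichartz's type estimates in Besov spaces with application to inhomogeneous nonlinear biharmonic Schrödinger equation*, J. Differential Equations 296 (2021), 335–368; arXiv:2103.08154.

[12] M. Nakamura, T. Wada, *Modified Strichartz estimates with an application to the critical nonlinear Schrödinger equation*, Nonlinear Anal. 130 (2016), 138–156.

[13] H. Pecher, *Solutions of semilinear Schrödinger equations in $H^s$*, Ann. Inst. H. Poincaré Phys. Théor. 67 (1997), 259–296.

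[14] B. Pineau, M. A. Taylor, *On the optimal Sobolev threshold for evolution equations with rough nonlinearities*, arXiv:2505.14966.

[15] T. Tao, *Global regularity of wave maps I. Small critical Sobolev norm in high dimension*, Internat. Math. Res. Notices (2001), no. 6, 299–328.

[16] Y. Tsutsumi, *Global strong solutions for nonlinear Schrödinger equations*, Nonlinear Anal. 11 (1987), 1143–1154.
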